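\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}

\title[Odd Euler characteristic fixed point sets]
{Smooth finite group actions on homology spheres of dimension at most eight with odd Euler characteristic fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups that act smoothly and effectively on an integral homology sphere of dimension $n\le 8$ with a fixed point set of odd Euler characteristic, extending Tamura's theorem for $n=6$. The fixed point set is always one point. For $n=7$ the groups are $A_5$, $A_5\times C_2$, $PSL(2,8)$, $P\Gamma L(2,8)$, and the central products of $SL(2,5)$ with the finite solvable subgroups of $SU(2)$ of even order. For $n=8$ they are $A_5$, $A_5\times C_2$, $PSL(2,7)$, $PGL(2,7)$, $A_6$, and $PGL(2,9)$. For each of these groups we construct a one-fixed-point action on the standard sphere of the given dimension.
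\end{abstract}

\maketitle

\section{Introduction}

In what follows $G$ is a finite group, and all manifolds and actions are smooth. For $R=\bZ$ or $\bZ_p$, a closed $n$-manifold with the $R$-homology of $S^n$ is called an \emph{$R$-homology sphere}; we omit $R$ when $R=\bZ$. We call a $G$-action on a closed manifold $X$ \emph{odd} if $\chi(X^G)$ is odd. These are the odd-Euler-characteristic actions of \cite{Tam}, and they include the one-fixed-point actions. The cyclic and dihedral groups of order $m$ are written $C_m$ and $D_m$. We are concerned with the following question.

\begin{quest}\label{quest}
Given $n$, which finite groups act effectively on $S^n$ with exactly one fixed point? Which have an effective odd action on a homology $n$-sphere?
\end{quest}

E.~Stein \cite{Ste} found the first one-fixed-point actions on a sphere, namely actions of $SL(2,5)\times C_m$ on $S^7$ for $(m,30)=1$. E.~Laitinen--M.~Morimoto \cite{LM} showed that the groups having such an action on some sphere are the Oliver groups. No such action exists on $S^n$ for $n\le5$, see N.~P.~Buchdahl--S.~Kwasik--R.~Schultz \cite{BKS}, whereas $A_5$ has one for every $n\ge6$ by work of Morimoto and A.~Bak--M.~Morimoto, see \cite{BM2}. Morimoto \cite{Mor1,Mor2} also obtained such actions of $S_5$ on $S^6$ and of $A_5\times C_2$ on $S^6$, $S^7$, and $S^8$. S.~Tamura \cite{Tam} then settled Question \ref{quest} for $n=6$: an effective odd action on a homology $6$-sphere has one fixed point, and the group is $A_5$, $S_5$, or $A_5\times C_2$. In dimensions $7$ and $8$, particular groups and families have been excluded by A.~Borowiecka \cite{Bor}, A.~Borowiecka--P.~Mizerka \cite{BorMiz}, M.~Morimoto--S.~Tamura \cite{MT}, and P.~Mizerka--K.~\'Smietaniak \cite{MS}, among others.

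We answer Question \ref{quest} for all $n\le8$. Identify $SL(2,5)$ with the binary icosahedral group $I^*$ in the group $SU(2)$ of unit quaternions. For a finite subgroup $B\le SU(2)$ containing $-1$, put $I^*\circ B=(I^*\times B)/\langle(-1,-1)\rangle$.

\begin{thm}\label{thm:A}
Suppose that $G$ has an effective odd action on a homology $n$-sphere $\Sigma$, where $n\le8$. Then $\Sigma^G$ is one point, and $(n,G)$ occurs in the following table.
\[
\begin{array}{|c|l|}\hline
n&G\\ \hline
3&A_5\\
6&A_5,\ A_5\times C_2,\ S_5\\
7&A_5,\ A_5\times C_2,\ PSL(2,8),\ P\Gamma L(2,8),\ I^*\circ B\ \text{with $B$ solvable}\\
8&A_5,\ A_5\times C_2,\ PSL(2,7),\ PGL(2,7),\ A_6,\ PGL(2,9)\\ \hline
\end{array}
\]
\end{thm}

The first row is realized on the Poincar\'e sphere, and the second on $S^6$ by \cite{Mor1}. The other two rows are also sharp.

\begin{thm}\label{thm:B}
For $n=7$ and $n=8$, every group in row $n$ of the table acts effectively on the standard sphere $S^n$ with exactly one fixed point.
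\end{thm}

\begin{rem}
The group $B$ may be cyclic of even order, binary dihedral, binary tetrahedral, or binary octahedral. In particular, $SL(2,5)\times C_m$ acts on $S^7$ with one fixed point for every odd $m$; even $m$ were excluded in \cite{MS}. Apart from the examples recalled above, the actions in Theorem \ref{thm:B} appear to be new. We do not settle Question \ref{quest} for $n\ge9$.
\end{rem}

Let $O_2(G)$ be the largest normal $2$-subgroup of $G$, and $O^2(G)$ the smallest normal subgroup of $2$-power index. We write $U_d$ for a nontrivial irreducible $\bR[A_5]$-module of dimension $d=3,4,5$. Each occurrence of $U_3$ may stand for either of the two modules of dimension $3$. As in \cite{BKS} and \cite{Tam}, we examine how normal subgroups act on a tangential module. The main step towards Theorem \ref{thm:A} is the next lemma.

\begin{lem}\label{lem:simple}
Let $\Xi$ be a homology sphere of dimension $\le8$ or a $\bZ_2$-homology sphere of dimension $\le5$. Suppose that a nonabelian group $G$ with $O^2(G)=G$ and $O_2(G)=1$ has an effective odd action on $\Xi$. Then $\Xi^G$ is one point $x$, and one of the following holds.
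\begin{enumerate}
\item $G=A_5$, and $T_x\Xi$ is $U_3$ or $U_3\oplus U_d$ with $d=3,4,5$.
\item $G=PSL(2,8)$ or $P\Gamma L(2,8)$, and $\dim\Xi=7$.
\item $G=PSL(2,7)$ or $A_6$, and $\dim\Xi=8$.
\end{enumerate}
In $(2)$ and $(3)$, the socle of $G$ acts absolutely irreducibly on $T_x\Xi$.
\end{lem}

For Theorem \ref{thm:B} we use nonsolvable groups $G$ and faithful orthogonal $G$-modules $V$ of dimension $n$ with the following property.
\begin{itemize}
\item[(V0)] Either $n=7$, $G\le SO(V)$, and $\dim V^g\le3$ for $g\ne1$, with equality for involutions; or $n=8$, $\dim V^t\in\{3,4\}$ for involutions $t$, and $\dim V^H\le2$ for $|H|>2$.
\end{itemize}
A \emph{model} for $V$ is a compact $n$-dimensional $G$-manifold $X$, with free action on $\partial X$ and a fixed point $\infty$ with $T_\infty X\cong V$, such that
\begin{itemize}
\item $X^H=\{\infty\}$ for every nonsolvable subgroup $H$, and
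\item $X^H$ is a homology sphere of dimension $\dim V^H$ for every solvable $H\ne1$.
\end{itemize}
It is \emph{framed} if it carries a $G$-isomorphism $TX\oplus\bR^k\cong X\times(V\oplus\bR^k)$ for some $k$. All groups in the table are nonsolvable, so Theorem \ref{thm:B} follows by restriction from the two lemmas below.

\begin{lem}\label{lem:model}
For $n=7,8$, every group in row $n$ is contained in a group $G$ having an $n$-dimensional module $V$ which satisfies {\rm(V0)} and has a closed framed model.
\end{lem}

\begin{lem}\label{lem:surgery}
If $V$ satisfies {\rm(V0)} and has a closed framed model, then it has a model diffeomorphic to $S^n$.
\end{lem}

We build the singular set by hand and do surgery only on the free part. The idea of removing obstructions by equivariant connected sums, a Burnside ring idempotent, and Dress induction is taken from earlier constructions, see \cite{LM}. The effect of fixed sets of involutions on surgery was analysed by Morimoto \cite{Mor0} and Bak--Morimoto \cite{BM1}. We use these ideas directly, without the associated obstruction groups.

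Sections \ref{sec:simple} and \ref{sec:A} contain the proofs of Lemma \ref{lem:simple} and Theorem \ref{thm:A}. Sections \ref{sec:model} and \ref{sec:surgery} contain those of Lemmas \ref{lem:model} and \ref{lem:surgery}.

\section{Preliminaries}

For an orthogonal $G$-module $V$ and $H\le G$, let $V_H$ be the orthogonal complement of $V^H$. We begin with three parity lemmas.

\begin{lem}\label{lem:smith}
\begin{enumerate}
\item A nonempty fixed point set of a $p$-group acting on a $\bZ_p$-homology sphere is a $\bZ_p$-homology sphere.
\item A $G$-action is odd if and only if its restriction to $O^2(G)$ is odd.
\item A $G$-action on a $\bZ_2$-homology sphere $\Xi$ is not odd if $G$ is cyclic, if $|G|=3\cdot2^a$, or if $\dim\Xi\le2$.
\item If $G$ has an odd action on a $\bZ_p$-homology sphere $\Xi$ and $P$ is a normal $p$-subgroup, then $\dim\Xi^P\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
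For (1) and (2), see \cite[Chapter III]{Bre}. In (3), the cyclic case is the Lefschetz formula. A group of order $3\cdot2^a$ has a normal $2$-subgroup with quotient $C_3$ or $D_6$, so this case follows from (1), (2), and the cyclic case. Actions on spheres of dimension $\le2$ are linear. This also gives (4).
\end{proof}

In the next two lemmas, $G$ acts on a $\bZ_2$-homology sphere $\Xi$. They are versions of arguments in \cite{Bor,BorMiz,MT,Tam}; the second allows $\Xi^G$ to have positive dimension.

\begin{lem}\label{lem:equal}
Let $V$ be the tangential module at some point of $\Xi^G$. Let $Q\le H\le G$, where $Q$ is a $2$-group and $V^Q=V^H$. If $V^Q\ne0$ or $[H:Q]=3$, then $\Xi^H=\Xi^Q$.
\end{lem}

\begin{proof}
If $V^Q\ne0$, then $\Xi^Q$ is connected and $\Xi^H$ has a component of the same dimension. Otherwise $\Xi^Q=S^0$, and Lemma \ref{lem:smith}(3) applies to $H$.
\end{proof}

\begin{lem}\label{lem:trans}
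Let $G=\langle H,K\rangle$ and $Q\le H\cap K$. Suppose that $Y=\Xi^Q$ is a $\bZ_2$-homology sphere, and that for every $x\in\Xi^G$ the spaces $(T_x\Xi)^H$ and $(T_x\Xi)^K$ are proper subspaces of $T_xY$ which span it. Then the action is not odd.
\end{lem}

\begin{proof}
We may assume that $F=\Xi^G$ is nonempty, so $Y$ is connected. The inclusions $i:\Xi^H\to Y$ and $j:\Xi^K\to Y$ are transverse, with intersection $F$. The total Stiefel--Whitney class of $Y$ is $1$. Hence $w(F)$ is the product of the restrictions of $w(\Xi^H)$ and $w(\Xi^K)$, and
\[
\chi(F)\equiv\langle w(F),[F]\rangle=\langle i_!w(\Xi^H)\cup j_!w(\Xi^K),[Y]\rangle \pmod 2 .
\]
All components of $\Xi^H$ and $\Xi^K$ have positive codimension in $Y$. So both factors lie in $\widetilde H^*(Y;\bZ_2)$, and their product is zero.
\end{proof}

We use the following consequence of the tables in \cite{HM}. Character values and maximal subgroups of the groups involved are taken from \cite{Atlas}.

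\begin{prop}\label{prop:list}
The nontrivial irreducible real modules of dimension $\le8$ of nonabelian simple groups have the following dimensions.
\[
\begin{array}{|l|l||l|l||l|l|}\hline
A_5&3,4,5&PSL(2,7)&6_{\bC},6,7,8&PSU(3,3)&7\\
A_6&5,8&PSL(2,8)&7,8&PSU(4,2)&6\\
A_m\ (m=7,8,9)&m-1&PSL(2,13)&7&Sp(6,2)&7\\ \hline
\end{array}
\]
All are absolutely irreducible except $6_{\bC}$, which underlies a complex module of degree $3$.
\end{prop}

The dimensions of the fixed subspaces for $A_5$ are
\[
\begin{array}{c|ccccccc}
&C_2&C_3&C_5&D_4&D_6&D_{10}&A_4\\ \hline
U_3&1&1&1&0&0&0&0\\
U_4&2&2&0&1&1&0&1\\
U_5&3&1&1&2&1&1&0
\end{array}
\]

We next define an operation on models. By Dress \cite{Dr1}, the Burnside ring of $G$ contains an idempotent $\beta$ whose mark at $H$ is $0$ if $H$ is solvable and $1$ otherwise. Let $X$ be a model. Let $X^\circ$ be the complement of a small open invariant disk about $\infty$, with a $G$-CW structure. Form a $G$-set $S$ with an invariant sign function $\varepsilon:S\to\{\pm1\}$ from one positive fixed point and, for each orbit of cells $e$ of $X^\circ$, an orbit $G/G_e$ of sign $-(-1)^{\dim e}$. The mark of $S$ at $H$ is $1-\chi((X^\circ)^H)$, which is the mark of $\beta$ if $H\ne1$. After adding free orbits with suitable signs, $S$ represents $\beta$.

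In $S\times X$, identify $X$ with the copy over the fixed point of $S$. For each other orbit $G/L$ of $S$, choose $y\in\Int X\setminus\{\infty\}$ with $G_y=L$, these points lying in distinct orbits. If the sign is positive, then $(T_yX)^L\ne0$. Remove small disks about $y$ and $(L,y)$. Glue their boundaries by the identity if the sign is negative, and by reflection in an $L$-fixed direction if it is positive, and extend equivariantly. We call the result $\beta X$.

For solvable $H$, the manifold $(\beta X)^H$ is the connected sum of the copies $\varepsilon(s)X^H$, $s\in S^H$; in dimension $0$ it again consists of two points. A nonsolvable $H$ fixes only one point of $S$. Thus $\beta X$ is a model. If $X$ is framed, then so is $\beta X$, the copy over $s$ carrying the given framing or its opposite according to $\varepsilon(s)$. Indeed, gluing by the identity is the usual framed doubling, and a reflection in an $L$-fixed direction is stably $L$-homotopic to reflection in an added trivial coordinate.

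Give $\bZ[S]$ the form $\langle s,s'\rangle=\varepsilon(s)\delta_{ss'}$. For an involution $t\in G$, put $\sigma_t=\sum_{s\in S^t}\varepsilon(s)s$.

\begin{lem}\label{lem:witt}
There is a $G$-submodule $J=J^\perp$ of $\bZ[S]$ containing every $\sigma_t$.
\end{lem}

\begin{proof}
Two involutions $t,u$ generate a solvable group, so
\[
\langle\sigma_t,\sigma_u\rangle=\sum_{s\in S^{\langle t,u\rangle}}\varepsilon(s)=0 .
\]
Hence the $\sigma_t$ lie in a maximal $G$-invariant totally isotropic subspace $J'$ of $\bQ[S]$. The positive and negative parts of $S$ are isomorphic over every solvable subgroup. By Dress's induction theorem \cite{Dr2}, an element of the Witt group of $G$-invariant symmetric forms over $\bQ$ vanishes if it vanishes on all hyperelementary subgroups. So $\bQ[S]$ is Witt trivial, and its anisotropic part $J'^\perp/J'$ is zero. Take $J=J'\cap\bZ[S]$.
\end{proof}

\section{Proof of Lemma \ref{lem:simple}}\label{sec:simple}

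Let $\Xi$ and $G$ be as in Lemma \ref{lem:simple}. In this section $V$ denotes the tangential module at a point of $\Xi^G$. It is faithful, but it may depend on the point.

\begin{prop}\label{prop:socle}
The group $G$ is simple or isomorphic to $P\Gamma L(2,8)$.
\end{prop}

\begin{proof}
Let $P$ be a normal $p$-subgroup, $p$ odd. Then $\dim V_P$ is even and at most $4$. This is clear if $\dim\Xi\le5$, and follows from Lemma \ref{lem:smith}(4) otherwise. Nontrivial irreducible characters of $P$ are nonreal and of odd degree, so $V_P\otimes\bC$ is a sum of at most two conjugate pairs of linear characters. The group $G$ permutes these characters through a $2$-group, hence trivially. Thus $V_P\otimes\bC$ is a sum of $G$-modules of dimension $\le2$ on which $P$ acts by scalars. Taking determinants gives $P\cap[G,G]=1$.

It follows that a minimal normal subgroup $L$ of $G$ inside $[G,G]$ is nonabelian. It has at most two simple factors, since a product of three needs dimension at least $9$. As $G$ has no subgroup of index $2$, $L$ is simple. Put $C=C_G(L)$. If $L=PSL(2,8)$, Proposition \ref{prop:list} shows that $C$ is a $2$-group. Then $C=1$ and $G\le\operatorname{Aut}(L)=P\Gamma L(2,8)$.

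In the other cases $\operatorname{Out}(L)$ is a $2$-group, so $G=L\times C$ and $O^2(C)=C$. We claim that $C$ acts trivially on $V_L$ at every fixed point. This follows from Schur's lemma unless $V_L$ is $U_3\oplus U_3$, $U_4\oplus U_4$, or $6_{\bC}$. In those cases $\Xi$ is a homology sphere and $C\le O(2)\times O(2)$, so $C$ is abelian of odd order. A Sylow subgroup of $C$ acting nontrivially on $V_L$ would have a fixed space of dimension $\le2$, contrary to Lemma \ref{lem:smith}(4). This proves the claim. If $C\ne1$, Lemma \ref{lem:trans} with $(Q,H,K)=(1,L,C)$ now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:simple}]
Let $L$ be the socle of $G$. We go through Proposition \ref{prop:list}, noting that $V^L=V^G$.

Case (I): $G=A_5$. If $U_3$ occurs at no fixed point, Lemma \ref{lem:trans} with $(Q,H,K)=(C_2,D_4,D_6)$ gives a contradiction. So choose a point at which $U_3$ occurs. If $V_G$ is $U_3$ or $U_3\oplus U_3$, then $V^G=V^{D_4}$. This space is zero by Lemma \ref{lem:equal}, and $\Xi^G\subset\Xi^{D_4}=S^0$. If $V=U_3\oplus U_5$, then $\Xi^{D_4}=S^2$ and $\Xi^G\subset\Xi^{A_4}=S^0$. If $V=U_3\oplus U_4\oplus\bR^k$, $k\le1$, then $\Xi^{C_5}=S^{k+1}$ and $\Xi^{D_{10}}=S^k$. Here $k=1$ would give $\Xi^G=S^1$, so $k=0$. In each case $\Xi^G$ is one point, and (1) holds.

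Case (II): $G$ is $PSU(3,3)$, $A_8$, or $Sp(6,2)$, or $G=PSL(2,7)$ and $V_G$ is $6_{\bC}$ or $7$ at some point. Each of these groups contains $PSL(2,7)$, and the character tables show that a subgroup $D_8$ of the latter fixes no nonzero vector of $V_G$. So $V^Q=V^G$ for a Sylow $2$-subgroup $Q$. Moreover, $G$ is generated by subgroups containing $Q$ with index $3$. These are the minimal parabolic subgroups of $GL(3,2)$, $GL(4,2)\cong A_8$, and $Sp(6,2)$, and two maximal subgroups of order $96$ of $PSU(3,3)$. Lemma \ref{lem:equal} gives $\Xi^G=\Xi^Q$, a contradiction.

Case (III): $G=PSL(2,13)$, or $G=A_6$ and $\dim V_G=5$ at some point. A Sylow $2$-subgroup $Q$ has index $3$ in two maximal subgroups $H$ and $K$. They are $A_4$ and $D_{12}$ in the first case, and two copies of $S_4$ in the second. With suitable labelling, $V_G^Q=V_G^H$ is a line. Hence $\Xi^H=\Xi^Q$ and $\Xi^G=\Xi^K$, contrary to Lemma \ref{lem:smith}(3).

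Case (IV): $L=PSL(2,8)$ and $\dim V_L=7$ at some point. Involutions have trace $-1$ on $V_L$, so $V^Q=V^G$ for $Q=C_2^3$. This space is zero by Lemma \ref{lem:equal}. Hence $\Xi^G\subset S^0$, and (2) holds.

Case (V): $G$ is $PSL(2,7)$ or $A_6$, and $V$ is irreducible of dimension $8$ at some point. Elements of order $2$ and $3$ have traces $0$ and $-1$. Hence $\Xi^{D_4}=S^2$ and $\Xi^{A_4}=S^0$, and (3) holds.

Case (VI): all remaining possibilities. Now $V_G$ is the same module at every fixed point. We give subgroups $Q\le H\cap K$ with $\langle H,K\rangle=G$, $\dim V_G^Q=2$, and $\dim V_G^H=\dim V_G^K=1$, so that Lemma \ref{lem:trans} gives a contradiction. In the first three items, $V_G$ is the deleted permutation module of the indicated action.
\begin{itemize}
\item For $A_7$ or $A_9$ on $7$ or $9$ letters, take a $2$-group $Q$ with orbits of sizes $1,4,2$ or $1,4,4$. Let $H$ and $K$ be the stabilizers of the first two orbits.
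\item For $PSL(2,7)$ on the points of the Fano plane, take the stabilizers of a flag, of its point, and of its line.
\item For $PSL(2,8)$ or $P\Gamma L(2,8)$ on the projective line, take $Q=C_7$ and the stabilizers of its two fixed points. Here $\dim\Xi=8$, so $\Xi^Q=S^2$.
\item The group $PSU(4,2)$ is the rotation subgroup of the Weyl group of type $\mathsf E_6$. Let $Q$ be the center of the parabolic subgroup of type $\mathsf D_4$. Let $H$ and $K$ be the rotation subgroups of the two standard parabolic subgroups of type $\mathsf D_5$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $\Sigma$ and $G$ be as in Theorem \ref{thm:A}. Fix $x\in\Sigma^G$ and put $V=T_x\Sigma$. We first assume that $G=O^2(G)$.

Put $\Xi=\Sigma^{O_2(G)}$, $U=T_x\Xi$, and $W=U^\perp$. Let $\bar G$ be the quotient of $G$ acting effectively on $\Xi$. Every image of $G$ in $O(2)$ has odd order, so every nonzero submodule of $W$ has dimension $\ge3$. Also $\dim U\ge3$ by Lemma \ref{lem:smith}(4). Thus $O_2(G)\ne1$ implies $n\ge6$ and $\dim\Xi\le5$. The same reasoning applied to the action on $\Xi$ shows that $O_2(\bar G)=1$ in all cases.

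\medskip\noindent
{\bf Assertion 1.} The group $\bar G$ is nonabelian.
\medskip

Suppose that $\bar G$ is abelian, hence of odd order. The components of $\Xi^G$ have even codimension in $\Xi$, so $\dim\Xi$ is even. Thus either $G=\bar G$, or $\dim\Xi=4$ and $G\le O(4)\times O(4)$. In both cases a Sylow $p$-subgroup $P$ of $G$ is abelian for odd $p$.

Suppose that $V^P=0$. Then $\Xi^P\subset\Sigma^P=S^0$, and $\bar G$ fixes $\Xi^P$ pointwise. So $\Xi^P=\{x\}$ and $\dim\Xi=4$. The image $\bar P$ of $P$ in $\bar G$ is noncyclic by Lemma \ref{lem:smith}(3), so its kernel $K$ on an invariant plane of $U$ is nontrivial. The component of $\Xi^K$ through $x$ is a closed orientable surface, on which the nontrivial cyclic $p$-group $\bar P/K$ acts effectively with one fixed point. The local monodromies of the quotient map sum to zero, and exactly one of them is a generator. This is impossible.

Hence $V^P\ne0$, and $V_P$ is a sum of at most three irreducible $P$-modules. A group of odd order is not the union of three proper subgroups. So some $a_p\in P$ satisfies $V^{a_p}=V^P$, and then $\Sigma^{a_p}=\Sigma^P$ because $\Sigma^{a_p}$ is connected. The images of the $a_p$, for the various odd $p$, generate a cyclic subgroup of $\bar G$ with fixed set $\Xi^G$. This contradicts Lemma \ref{lem:smith}(3) and proves Assertion 1.

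\medskip
Lemma \ref{lem:simple} now applies to $\bar G$ and $\Xi$. It gives $\Sigma^G=\{x\}$, and it determines $G$ if $O_2(G)=1$.

\medskip\noindent
{\bf Assertion 2.} If $O_2(G)\ne1$, then $n=7$ and $G=I^*\circ B$ with $B$ solvable, acting on $W\cong\bH$ by $(a,b)w=awb^{-1}$.
\medskip

By Lemma \ref{lem:simple}, $\bar G=A_5$ and $U=U_3$. The kernel of $G$ on $W$ embeds as a normal subgroup of $A_5$. If it were nontrivial, $G$ would be the product of its kernels on $U$ and $W$, contrary to Lemma \ref{lem:trans} with $Q=1$. Thus $G$ is a nonsolvable subgroup of $SO(W)$ with $O_2(G)\ne1$, and $\dim W$ is $4$ or $5$.

Suppose that $\dim W=5$. Then $W$ is irreducible. A minimal normal subgroup of $G$ inside $O_2(G)$ is elementary abelian and not scalar. By Clifford's theorem it is diagonal in a basis $e_1,\dots,e_5$ on which $G$ acts by signed permutations. As $G=O^2(G)$, we have $G\le C_2^4\rtimes A_5$. Equality holds because $G$ is nonsolvable and $C_2^4$ is an irreducible $A_5$-module. Let $H\cong A_5$ consist of the permutation matrices in $G$, let $K$ be the stabilizer of $e_5$, and let $Q=D_4\le H\cap K$. Then $V^Q$ is the plane spanned by the lines $V^H$ and $V^K$, contrary to Lemma \ref{lem:trans}.

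So $W\cong\bH$. Let $\widetilde G$ be the preimage of $G$ in $SU(2)\times SU(2)$. We may assume that its first projection is $I^*$; let $B$ be the second. If $B$ is solvable, the derived series of $\widetilde G$ ends in $I^*\times1$. Then $\widetilde G=I^*\times B$, as required.

Otherwise we may take $B=I^*$. By Goursat's lemma, either $\widetilde G=I^*\times I^*$ or $\widetilde G\le\{(a,\pm\theta(a))\}$ for an automorphism $\theta$ of $I^*$. The second case gives $G\le A_5\times C_2$, which is incompatible with $G=O^2(G)$ and $O_2(G)\ne1$. In the first case, let $\Delta\cong A_5$ be the diagonal subgroup of $G$. Then $V^\Delta=V^{D_4}$ is a line, where $D_4\le\Delta$, so $\Sigma^\Delta$ is a circle by Lemma \ref{lem:equal}. As $\Delta$ maps onto $\bar G$, the point $\Sigma^G=\Xi^\Delta$ is the fixed set of the central subgroup $O_2(G)$ on this circle. This contradiction proves Assertion 2.

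\medskip
Now let $G$ be arbitrary. By Lemma \ref{lem:smith}(2), the above applies to $G_0=O^2(G)$. In particular $\Sigma^G=\{x\}$. Also $-1_V\notin G$ by Lemma \ref{lem:smith}(4).

Case (I): $G_0=A_5$. The centralizer $C$ of $G_0$ is a normal $2$-subgroup, so $\dim V^C\ge3$. If $C\ne1$, then $V^C$ and $V_C$ are $G$-invariant and absolutely irreducible for $G_0$, whence $|C|=2$ and $n\ge6$. An outer automorphism of $A_5$ exchanges the two modules of dimension $3$, so $G$ can induce one only if $n=6$ and $C=1$. In that case $G=S_5$. Otherwise $G=A_5\times C$.

Case (II): $G_0$ is as in Lemma \ref{lem:simple}(2) or (3), with socle $L$. Then $C_G(L)=1$ by Schur's lemma. So $G$ lies in the stabilizer in $\operatorname{Aut}(L)$ of the character of $V|_L$. For $L=PSL(2,8)$ and $PSL(2,7)$, the automorphism groups are $P\Gamma L(2,8)$ and $PGL(2,7)$. For $L=A_6$, the stabilizer of a character of degree $8$ is $PGL(2,9)$.

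Case (III): $G_0=I^*\circ B$. The spaces $U$ and $W$ defined by $G_0$ are $G$-invariant. The kernel of $G$ on $W$ centralizes $G_0$, so it acts on $U$ by $\pm1$. It is trivial, because $1_U\oplus(-1_W)\in G_0$ and $-1_V\notin G$. Thus $G\le O(W)$. It normalizes the last term $I^*$ of its derived series, which acts by left multiplication. Orientation-reversing isometries of $\bH$ exchange left and right multiplications, so $G\le SO(4)$. As in Assertion 2, $G=I^*\circ B'$ with $B'$ solvable. \qed

\section{Proof of Lemma \ref{lem:model}}\label{sec:model}

A \emph{flat} of a $G$-module $V$ is a subspace $E=V^H$, $H\le G$, other than $0$ and $V$. Flats of dimension $1$ and $2$ are called \emph{lines} and \emph{planes}. Let $C(E)$ and $N(E)$ be the pointwise and setwise stabilizers of $E$, so that $N(E)$ is the normalizer of $C(E)$. Let $\cM$ be the set of maximal solvable subgroups of $G$. Its members are self-normalizing.

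\begin{prop}\label{prop:V}
For $n=7,8$, every group in row $n$ is contained in a group $G$ with a faithful $n$-dimensional module $V$ satisfying {\rm(V0)} and the following.
\begin{itemize}
\item[(V1)] $V^H=0$ if $H$ is nonsolvable or $H\in\cM$. A solvable $H$ with $V^H=0$ lies in only one member of $\cM$.
\item[(V2)] If $H\le M\in\cM$ and $E=V^H$ is a flat, then $C(E)\le M$.
\item[(V3)] If $E'\subsetneq E$ are flats, then $(\dim E',\dim E)$ is $(1,3)$, $(1,4)$, $(1,2)$, or $(2,4)$. In the last two cases $C(E')\le N(E)$.
\item[(V4)] If $E$ is a flat of dimension $\ge2$, then $V^{N(E)}=0$. Either $N(E)$ is solvable, or $N(E)=G$ and $G$ acts on $E$ through $A_5$ as on $U_3$.
\item[(V5)] If $E$ is a plane and $C(E)\le M\in\cM$, then $M\cap N(E)\ne C(E)$.
\end{itemize}
\end{prop}

\begin{proof}
Case (I): $n=7$, and $G=I^*\circ B$ or $A_5\times C_2$. Enlarge $B$ to be binary octahedral, or binary dihedral of order divisible by $8$. Write $G=\widetilde G/\langle(-1,-1)\rangle$, where $\widetilde G$ is $I^*\times B$ or $\{(a,\pm\theta(a)):a\in I^*\}$ with $\theta$ an outer automorphism. Every element of $\widetilde G$ is conjugate to its inverse. Let $V=U\oplus W$, where $U=\operatorname{Im}\bH$, $W=\bH$, and
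\[
(a,b)(u,w)=(aua^{-1},\,awb^{-1}).
\]
For $A_5\times C_2$ we have $W|_{A_5}=U_4$. Let $\pi:G\to A_5$ be the action on $U$. The members of $\cM$ are the preimages of the maximal subgroups of $A_5$, and they contain $z=1_U\oplus(-1_W)$. A proper noncyclic subgroup of $A_5$ lies in just one maximal subgroup. This gives (V1). It also gives (V2): either $\pi(H)$ is noncyclic, or $U^{C(E)}=U^H\ne0$ and $\pi(C(E))=\pi(H)$.

If $H$ fixes a nonzero $w\in W$, then right multiplication by $w^{-1}$ identifies $W|_H$ with $\bR\oplus U$. In that case $\pi$ is injective on $H$ and $\dim V^H=1+2\dim U^H$. Otherwise $V^H=U^H$. So all flats have dimension $1$ or $3$, and (V0), (V3), and (V5) follow. If $E\ne U$ is a flat of dimension $3$, then $C(E)$ has prime order and is generated by the class of some $(a,b)$ with $a\ne\pm1$. Its normalizer is solvable. It contains $z$ and an element inverting $(a,b)$, which reverses the axis of $a$ in $U$. This gives (V4).

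Case (II): $n=7$ and $G=P\Gamma L(2,8)$. Put $L=PSL(2,8)$. Let $V$ be the real module whose character is $-2$ on elements of order $3$ in $L$, is $1$ on the other elements of order $3$ and on those of order $9$, is $-1$ on elements of order $2$ and $6$, and is $0$ on those of order $7$. The members of $\cM$ are the normalizers in $G$ of the Sylow subgroups of $L$.

A subgroup of $L$ of order $>2$ either is one of $D_4$, $C_3$, $C_9$, $C_7$ and fixes a line, or contains $C_2^3$, $D_6$, or $D_{14}$ and fixes only $0$. As $[G:L]=3$, we have $V^H=V^{H\cap L}$ when $|H\cap L|>2$. The remaining nontrivial subgroups are $C_2$ and $C_3\not\le L$, with fixed spaces of dimension $3$, and $C_6$, which fixes a line. The stabilizers $C(\ell)$ of lines are therefore $C_6$, $A_4$, $C_7\rtimes C_3$, and $C_9\rtimes C_3$.

A solvable subgroup containing $D_4$, $D_{14}$, or an element of order $3$ of $L$ lies in just one member of $\cM$. A member containing a given $C_7$ contains the unique $C_7\rtimes C_3$ above it. This proves (V1) and (V2). The normalizers of $C_2$ and of $C_3\not\le L$ are $C_2\times A_4$ and $C_3\times D_6$, which gives (V4). The other conditions are immediate.

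Case (III): $n=8$, and $G=A_5\times C_2$, $PGL(2,7)$, or $PGL(2,9)$. Let $L$ be the simple subgroup of index $2$. There is a real module $V$ with the following character, where $2'$ denotes an involution outside $L$.
\[
\begin{array}{c|ccccccc}
\text{order}&1&2&2'&3&4,\,8&6,\,7&5,\,10\\ \hline
\text{trace}&8&0&-2&-1&0&1&(1\pm\sqrt5)/2
\end{array}
\]
For $A_5\times C_2$ it is $U_3\oplus(U_5\otimes\mathrm{sign})$; for the other two groups it is irreducible. Averaging the character shows that the nontrivial subgroups with nonzero fixed space are those below, as far as they occur in $G$. Here a prime marks exactly the subgroups not contained in $L$.
\[
\begin{array}{c|c|c|c|c}
\dim V^H&4&3&2&1\\ \hline
H&C_2&C_2'&C_3,\ C_4,\ C_5,\ C_7,\ D_4&C_6',\ C_8',\ C_{10}',\ D_4',\ D_6,\ D_8,\ D_{10}
\end{array}
\]
There are no proper inclusions within a column. So each of these $H$ equals $C(V^H)$, and (V2) holds. Conditions (V0) and (V3) can be read off, the relevant inclusions having index $2$.

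For $A_5\times C_2$, condition (V1) follows as in Case (I). Every $N(E)$ with $\dim E\ge2$ is the product of $C_2$ with a noncyclic subgroup of $A_5$, which is proper unless $E=U_3$. This gives (V4), and the central involution gives (V5).

For $PGL(2,q)$, the set $\cM$ consists of the Borel subgroups, the groups $D_{2(q\pm1)}$, and the groups $S_4\le L$. A solvable subgroup with zero fixed space contains one of
\[
A_4,\quad D_6',\quad D_8',\quad D_{10}',\quad D_{14}',\quad C_7\rtimes C_3,\quad C_3^2 .
\]
Each of these lies in only one member of $\cM$, namely the normalizer of its characteristic subgroup $D_4$, $C_3$, $C_2$, $C_5$, $C_7$, $C_7$, $C_3^2$, respectively. The normalizer of each group in the first three columns is solvable and contains a group of this list. No group in the third column is self-normalizing in a member of $\cM$. Thus (V1), (V4), and (V5) hold.
\end{proof}

Fix $G$ and $V$ as in Proposition \ref{prop:V}. For a subspace $E$ put $S^E=E\cup\{\infty\}$. If $N(E)$ is solvable and $V^{N(E)}=0$, let $M(E)$ be the member of $\cM$ containing $N(E)$.

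\begin{prop}\label{prop:open}
The module $V$ has a framed model, possibly with boundary.
\end{prop}

\begin{proof}
We construct a compact $G$-space $K$ together with an $n$-dimensional $G$-manifold neighborhood, which we shrink whenever convenient. Start with a small ball about $\infty$ in $S^V$ and, for each $M\in\cM$, a copy of a small ball about $0$ in $V$, with center called $y_M$. An element $g$ maps the ball at $y_M$ linearly to the ball at $y_{gMg^{-1}}$. At first $K$ consists of $\infty$ and the $y_M$. We add a homology sphere $Y_E$ of dimension $\dim E$ for each flat $E$, in order of dimension, as follows. Put
\[
K_E=\{\infty\}\cup\{y_M:C(E)\le M\}\cup\bigcup_{E'\subsetneq E}Y_{E'} .
\]
Suppose we are given an $N(E)$-embedding $\phi_E$ of a neighborhood of $K_E$ in $S^V$, equal to the identity near $\infty$, such that $N(E)/C(E)$ acts freely on $S^E\setminus\phi_E(K_E)$. Let $R$ be a small invariant regular neighborhood of the part of $K$ built so far. Use $\phi_E$ to attach to $\partial R$ a thin normal disk bundle of $S^E\setminus\Int\phi_E(R^{C(E)})$ in $S^V$, and extend equivariantly to the translates of $E$. The resulting copy of $S^E$ is $Y_E$, and $\phi_E$ extends to a neighborhood of it. In Step 4 we use another pair in place of $(S^V,S^E)$.

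At every stage the isotropy groups at $\infty$, at $y_M$, and on $Y_E\setminus K_E$ are $G$, $M$, and $C(E)$, and the tangential modules are restrictions of $V$. By (V2) and a comparison of dimensions, we obtain:
\begin{itemize}
\item[$(*)$] If $V^H=E$ and $Y_E$ has been added, the $H$-fixed set is $Y_E$. If $V^H=0$, it consists of $\infty$ and the $y_M$ with $H\le M$.
\end{itemize}
In particular, the attaching regions for distinct flats of the same dimension are disjoint. By $(*)$ and (V1), a regular neighborhood of the final $K$ is a model. It remains to choose the $\phi_E$ and to frame the result.

\emph{Step 1: lines.} For each line $\ell$, choose distinct short vectors $v(\ell,M)\in\ell$, indexed by the $M\ge C(\ell)$, with $v(g\ell,gMg^{-1})=gv(\ell,M)$. This is possible: if $N(\ell)\ne C(\ell)$, then $N(\ell)/C(\ell)$ has order $2$ and fixes only the index $M(\ell)$, to which we assign $0$. Let $\phi_\ell$ be translation by $v(\ell,M)$ near $y_M$. The order of these vectors is arbitrary, except as specified in Step 4.

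Fix a $G$-invariant bump function $\rho$ on $V$ equal to $1$ on the unit ball. For short $v$, the map $\tau_v(u)=u+\rho(u)v$ is a diffeomorphism of $S^V$ which is $C^1$-close to the identity. Let $K_M$ be the union of $\infty$, $y_M$, and those $Y_E$ already constructed with $\dim E\le2$ and $C(E)\le M$. Define an $M$-map $\psi_M$ from a neighborhood of $K_M$ to $S^V$ as the identity on the balls at $\infty$ and $y_M$, and as $\tau_{v(\ell,M)}^{-1}\phi_\ell$ near $Y_\ell$. By (V1), two circles of $K_M$ meet only in $\infty$ and $y_M$. So $\psi_M$ is a well-defined embedding.

\emph{Step 2: planes.} Let $E$ be a plane and $M=M(E)$. Every line $\ell\subset E$ has $C(\ell)\le M$, by (V3). Let $M'\ne M$ be a member of $\cM$ containing $C(E)$. By (V5) and (V1), the fixed space of $M'\cap N(E)$ is a line $\ell\subset E$. By (V2) and (V1), it is the unique line in $E$ with $C(\ell)\le M'$. In particular $y_{M'}\in Y_\ell$. Thus $K_E\subset K_M$, and we take $\phi_E=\psi_M$.

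Extend $\psi_M$ over a neighborhood of $Y_E$ by $\phi_E$. For $M'$ and $\ell$ as above, extend $\psi_{M'}$ by
\[
\tau_{v(\ell,M')}^{-1}\,\tau_{v(\ell,M)}\,\phi_E ,
\]
which agrees with the previous definition near $Y_\ell$. For any $M\in\cM$, two spheres $Y_E,Y_{E'}\subset K_M$ meet in $Y_{E\cap E'}\subset K_M$, or in $\{\infty,y_M\}$ if $E\cap E'=0$. This follows from $(*)$, (V1), and (V2). Hence each $\psi_M$ is again an $M$-embedding near the enlarged $K_M$, and it maps $Y_E$ onto $S^E$.

All transition maps so far are locally composites of boundedly many $\tau_v^{\pm1}$. Average the Euclidean framings of the charts by an invariant partition of unity. If the vectors $v(\ell,M)$ are short enough, this gives a $G$-framing by $V$ on the complement of $\infty$. It is Euclidean near $\infty$, and with respect to it every $d\psi_M$ is close to the identity.

\emph{Step 3: flats $E$ with $\dim E\ge3$ and $N(E)$ solvable.} Put $M=M(E)$ and $Z=K_E\cap K_M$. If $C(E)<H\le N(E)$, then by $(*)$ and (V2) the $H$-fixed set lies in $Z$, and $\psi_M$ maps it onto $S^{V^H}$. So $N(E)/C(E)$ acts freely on $K_E\setminus Z$ and on $S^E\setminus\psi_M(Z)$. By (V3), the set $K_E\setminus Z$ is a union of vertices $y_{M'}$ and open arcs, and $\psi_M(Z)$ has codimension $\ge2$ in $S^E$.

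Let $\phi_E=\psi_M$ near $Z$. Extend it equivariantly over the remaining vertices by translations to generic points of $E$. By general position it extends over the arcs to an equivariant embedding of $K_E$ in $S^E$. To thicken an arc we must choose the derivative along it. This is a path in $GL(E)\times\operatorname{Aut}_{C(E)}(E^\perp)$, with ends close to the identity and with prescribed value on the tangent vector of the arc. As $\pi_1SO(\dim E-1)\to\pi_1SO(\dim E)$ is onto, we can choose it homotopic, relative to its ends, to a path close to the identity. Then $d\phi_E$ is $N(E)$-homotopic to the identity, relative to a neighborhood of $\infty$. Hence the framing extends over the new piece.

\emph{Step 4: a flat $E$ with $N(E)=G$.} Here $G/C(E)=A_5$ and $E\cong U_3$. Let $A_5$ act by left translation on the Poincar\'e sphere $\Pi=SO(3)/A_5$. There is one fixed point, because $A_5$ is self-normalizing in $SO(3)$. By Lemma \ref{lem:smith}, a subgroup of prime order fixes a circle, and a proper noncyclic subgroup fixes two points. The infinitesimal action of $SO(3)$ gives an equivariant framing $T\Pi\cong\Pi\times E$.

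The sphere $S^E\cong SU(2)$, with the conjugation action, also has an equivariant framing. We may make it Euclidean on the unit disk $D(E)$. Identify the complementary disk with a disk about the fixed point of $\Pi$ so that the framings agree at the center, and hence everywhere after a homotopy. The rest of $\Pi$ is then a framed manifold $\Pi^\circ$ which agrees with $D(E)$ near its boundary. In $S^V\setminus(D(E)\times S(E^\perp))$, replace $D(E)\times\Int D(E^\perp)$ by $\Pi^\circ\times\Int D(E^\perp)$. We use this manifold and its submanifold $\Pi$ in place of $(S^V,S^E)$.

The lines $\ell\subset E$ are the rotation axes, and $\cM$ consists of the preimages of the maximal subgroups of $A_5$. The arc $\Pi^{C(\ell)}\setminus\{\infty\}$ contains one point fixed by each $M\ge C(\ell)$, and its ends are those of $\ell$. In Step 1, order the $v(\ell,M)$ as these points are ordered. Then $K_E$ is identified equivariantly with the singular set of the $A_5$-action on $\Pi$. Thicken this identification by means of the two framings. We get $\phi_E$ whose derivative is the identity at the $y_M$ and, along each arc, is positive on $\ell$ and close to the identity on $\ell^\perp$. So the framing extends again.

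Finally, the Euclidean framing of $V$ is stably $G$-homotopic to the restriction of the standard stable framing of $S^V$, since $V$ is $G$-contractible. Our framing therefore extends stably over $\infty$, after a homotopy near that point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Let $X$ be the framed model of Proposition \ref{prop:open}. For a free $G$-CW complex $Z$, let $h_*(Z)$ be the bordism group of closed $G$-manifolds with a $G$-map to $Z$ and a stable $G$-isomorphism of the tangent bundle with the product bundle with fiber $V$. Only trivial summands are used to stabilize. This is a twisted framed bordism group of $Z/G$, so $h_*$ is a homology theory on free $G$-CW complexes.

The Burnside ring acts naturally on $h_*$ by Cartesian product, and a $G$-set acts on $h_*(G)$ as multiplication by its cardinality. Thus the direct summand $\beta h_*$ is a homology theory vanishing on the free orbit $G$. Hence $\beta h_*(EG)=0$, and $[\partial(\beta X)]=\beta[\partial X]=0$. Attaching a free framed null-bordism to $\beta X$ gives a closed framed model.
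\end{proof}

\section{Proof of Lemma \ref{lem:surgery}}\label{sec:surgery}

Let $V$ satisfy (V0). All surgeries in this section are done on free orbits of disjoint spheres in the free part of a model, so they turn models into models.

\begin{lem}\label{lem:free}
Let $X$ be a closed model such that $\widetilde H_*(X^\circ)$ is a module $T$ concentrated in one degree. Then there is an exact sequence $0\to F_1\to F_0\to T\to0$ with $F_0$ and $F_1$ finitely generated free $\bZ[G]$-modules. If $T$ is torsion free, it is stably free.
\end{lem}

\begin{proof}
Let $H\ne1$ be solvable. The sets $(X^\circ)^L$, $1\ne L\le H$, are acyclic, and so are their intersections. Hence their union $Z$ is acyclic, and $C_*(X^\circ,Z)$ is a finite free $\bZ[H]$-complex with homology $T$. So $T$ has a finite resolution by finitely generated stably free $\bZ[H]$-modules.

Let $F_1$ be the kernel of a surjection onto $T$ from a finitely generated free module $F_0$. A $\bZ[G]$-lattice of finite projective dimension over every Sylow subgroup is projective \cite[Chapter VI, Section 8]{Bro}. So $F_1$ is projective, as is $T$ if it is torsion free. Moreover, $F_1$ is stably free over every solvable subgroup. By Swan's induction theorem \cite{Swa}, $\widetilde K_0(\bZ[G])$ is detected on hyperelementary subgroups. Thus $F_1$ is stably free, and it becomes free when $F_0$ is enlarged.
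\end{proof}

We need one local construction. Let $t$ be an involution such that $E=V^t$ has dimension $3$. By (V0), $C(E)$ acts freely on $S(E^\perp)$, so $t$ is its only involution. Take a small slice at a point with isotropy group $C(E)$ near $\infty$. In it, the normal sphere $S(E^\perp)$ has a neighborhood $S(E^\perp)\times\bR^4$ in the free part, with $C(E)$ acting trivially on $\bR^4$. Let $m_t$ be the graph over $S(E^\perp)$ of a linear surjection $f:E^\perp\to\bR^4$. It is a null-homologous $(n-4)$-sphere, and $tm_t$ is the graph of $-f$.
\begin{itemize}
\item If $n=7$, the translates of $m_t$ are disjoint and $\lk(m_t,tm_t)=\pm1$. Either sign can be had by the choice of $f$.
\item If $n=8$, then $m_t$ meets $tm_t$ transversely in two points exchanged by $t$, and it meets no other translate.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:surgery}]
Let $X$ be a closed framed model. Generic spheres of dimension $<n/2$ are embedded and miss both the singular set and their own translates. By framed surgery below the middle dimension, we may assume that $X$ is $2$-connected if $n=7$, and $3$-connected if $n=8$.

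It is enough to turn $X$ into a homotopy sphere. Indeed, $\beta X$ is then a connected sum of equally many copies of $X$ and $-X$, so it is diffeomorphic to $S^n$ by \cite{KM} and the $h$-cobordism theorem.

\medskip
Case (I): $n=7$. The stable framing is no longer needed. By a \emph{link} we mean a union of free orbits of disjoint oriented $3$-spheres in the free part, with an invariant normal framing. Any finitely many classes in $H_3(X)$, with their translates, are represented by a link, since $\pi_2SO(4)=0$. The framing of an orbit can be changed so as to add any multiple of the meridian to the longitude, since $\pi_3SO(4)\to\pi_3S^3$ is onto. Surgery on a link preserves $2$-connectedness. The new third homology group is the quotient of $H_3(X_0)$ by the longitudes, where $X_0$ is the exterior of the link.

First take a link whose components generate $H_3(X)$, with longitudes $l_a$ and meridians $u_a$. Then $H_3(\partial X_0)\to H_3(X_0)$ is onto, and its kernel spans a Lagrangian subspace of $H_3(\partial X_0;\bC)$ invariant under conjugation. This subspace is transverse to the span of the $l_a+ku_a$ for $k=\sqrt{-1}$, since $z\cdot\bar z\ne0$ for nonzero $z$ in that span. Transversality is the nonvanishing of a polynomial in $k$, so it holds for some integer $k$. After surgery with these framings, $X$ is a rational homology sphere.

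Put $T=H_3(X)$ and $X'=\beta X$. Then $T'=H_3(X')=\bZ[S]\otimes T$, with the diagonal action and the product linking form. With $J$ as in Lemma \ref{lem:witt}, the submodule $\Lambda=J\otimes T$ satisfies $\Lambda=\Lambda^\perp$. Tensoring the resolution of Lemma \ref{lem:free} with $J$ gives an exact sequence
\[
0\to F'\to F\to\Lambda\to0
\]
with $F$ and $F'$ free over $\bZ[G]$. Represent the images of a basis of $F$ by components $a_1,\dots,a_r$ of a link $\{ga_i\}$ in $X'$. Its rational linking and self-linking numbers are integers, because $\Lambda$ is isotropic.

We make all these numbers zero without changing the homology classes. An equivariant band sum of $a_i$ with $m_t$ changes $\lk(a_i,ta_i)$ by $\pm1$ and does not change $\lk(a_i,t'a_i)$ for other involutions $t'$. So these numbers can be made zero. If $i\ne j$ or $g^2\ne1$, an equivariant band sum of $a_i$ and $ga_j$ with the two components of a small Hopf link changes $\lk(a_i,ga_j)$ by $\pm1$. It affects no other orbit of pairs of distinct components. Finally, we adjust the framings.

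Let $X_0$ now be the exterior of this link. The meridians give an exact sequence
\[
0\to\Hom(F,\bZ)\to H_3(X_0)\to T'\to0 .
\]
Linking with the components defines $\kappa:H_3(X_0)\to\Hom(F,\bQ)$, which is the inclusion on the meridians. The induced map $T'\to\Hom(F,\bQ/\bZ)$ has kernel $\Lambda^\perp=\Lambda$ and image $\Hom(\Lambda,\bQ/\bZ)$. Hence $\ker\kappa$ maps isomorphically onto $\Lambda$, and the image of $\kappa$ is $\Hom(F',\bZ)$. The longitudes lie in $\ker\kappa$ and generate it. So surgery yields a model whose third homology group is the free $\bZ[G]$-module $\Hom(F',\bZ)$.

Represent a basis of this module by a link. By Poincar\'e duality its meridians vanish in the exterior, so its longitudes generate the third homology of the exterior. One more surgery therefore gives a homotopy sphere.

\medskip
Case (II): $n=8$. By Lemma \ref{lem:free}, we may make $T=H_4(X)$ free by connected sums with free orbits of $S^4\times S^4$. The model $X'=\beta X$ is $3$-connected and stably parallelizable, and $H_4(X')=\bZ[S]\otimes T$ with the product intersection form. The submodule $\Lambda=J\otimes T$ is free over $\bZ[G]$ and satisfies $\Lambda=\Lambda^\perp$. If $t$ is an involution with $\dim V^t=4$, then
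\[
[X'^{\,t}]=\sigma_t\otimes[X^t]\in\Lambda .
\]
Thus every class in $\Lambda$ has intersection number zero with each of these fixed sets.

Let $Z$ be the singular set of $X'$ and $X_f=X'\setminus Z$. Fixed sets of distinct subgroups of prime order meet in dimension $\le2$. Hence
\[
H_4(X',X_f)\cong H^4(Z)\cong\bigoplus_{\dim V^t=4}H^4(X'^{\,t}),
\]
and $\Lambda$ lies in the image of $H_4(X_f)$. As $Z$ has codimension $\ge4$, the manifold $X_f$ is $2$-connected, so $\pi_4(X_f)\to H_4(X_f)$ is onto. A basis of $\Lambda$ is therefore represented by immersed spheres $b_1,\dots,b_r$ in $X_f$, with $b_i\cdot gb_j=0$ for all $i,j,g$.

Their images in $X_f/G$, which has fundamental group $G$, have vanishing intersection numbers in $\bZ[G]$. Consider the self-intersection invariant of $b_i$ in $\bZ[G]/\langle g-\det(g)g^{-1}\rangle$, where $\det(g)$ is the determinant on $V$. Its coefficient at $g$ vanishes if $g^2\ne1$ or if $g$ is an orientation-preserving involution, because $b_i\cdot gb_i=0$. The coefficient at $1$ is removed by introducing local double points. An orientation-reversing involution $t$ has $\dim V^t=3$. Its coefficient lies in $\bZ_2$ and is removed by a band sum with $m_t$. These changes preserve the classes in $H_4(X')$.

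By Wall's embedding theorem \cite[Theorem 5.2]{Wal} and the Whitney trick, immersed middle-dimensional spheres with vanishing intersection and self-intersection invariants are regularly homotopic to disjoint embeddings. So we may take all the $gb_i$ to be disjointly embedded in $X_f$. Their normal bundles are stably trivial with Euler number zero, hence trivial. They represent a $\bZ$-basis of $\Lambda=\Lambda^\perp$, so equivariant surgery on them gives a homotopy sphere, as in \cite[Lemma 7.1]{KM}.
\end{proof}

\end{document}
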